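\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Time-Decreasing Hazard as an Exact Consequence of Earthquake Triggering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In earthquake catalogs the hazard rate decreases, and the expected time to
the next event increases, with the time elapsed since the last one. The
theory of this effect has rested on fitted distributions and on approximate
or numerical solutions of triggering models. We prove it for the
epidemic-type aftershock sequence model, at all times and for all magnitude
thresholds, including the triggering by unrecorded events. For a worldwide
catalog it holds at every subcritical branching ratio. For an arbitrary
region it holds under an explicit inequality, which for an $r^{-3}$ spatial
kernel covers, for example, Omori exponents up to 1.1 with branching ratios
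up to 0.9. Some such condition is necessary: with a Gaussian kernel the
decrease of the hazard can fail. We also obtain the exact long-time
behavior, which is incompatible with a gamma scaling function.
\end{abstract}

\maketitle

The statistics of the recurrence time $\tau$, which separates consecutive
earthquakes with magnitude $M\ge M_c$ in a given region, determine what can
be learned from a period of quiescence. Corral \cite{Corral} found that its
probability density is close to $D(\tau)=Rf(R\tau)$ in many catalogs, where
$R$ is the mean rate of events and
\begin{equation}
f(x)\propto x^{\gamma-1}e^{-x/a},\qquad \gamma\simeq0.74,\quad a\simeq1.23 .
\label{gamma}
\end{equation}
He deduced from this fit, and confirmed by direct measurement, that an
earthquake becomes less likely, and its expected arrival more distant, the
longer one has waited for it. Here we derive both properties from the laws
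of triggering, with no assumed form for $D$ and no approximation.

We work with the space-time epidemic-type aftershock sequence (ETAS) model
\cite{Ogata}. Each event has a type $\xi=(\mathbf r,M)$, made of its
position in the plane and its magnitude. Magnitudes are independent, with an
arbitrary law $\nu$ (Gutenberg-Richter, for instance), and
$\langle\cdot\rangle$ is the average over $\nu$. Background events form a
Poisson process in time with rate $\omega$. Their types have a law $\mu$,
the product of $\nu$ and an arbitrary spatial distribution. Every event
triggers children according to a Poisson process of intensity
$\phi(u)\,du\,K(\xi,d\xi')$, where $u$ is the delay and
\[
K(\xi,d\xi')=\kappa(M)\,\sigma(\mathbf r'-\mathbf r)\,d\mathbf r'\,\nu(dM').
\]
The probability densities $\phi$, on $[0,\infty)$, and $\sigma$, on the
plane, are positive, bounded, and continuous. The productivity $\kappa>0$ is
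arbitrary, provided that the branching ratio $n=\langle\kappa\rangle$ is
smaller than one. We write $\Phi(u)=\int_0^u\phi$. The main example is the
Omori law with exponent $1+\theta$,
\begin{equation}
\phi(u)=\frac{\theta c^\theta}{(c+u)^{1+\theta}},\qquad
1-\Phi(u)=\Big(\frac{c}{c+u}\Big)^{\theta}.
\label{omori}
\end{equation}
A background event and its descendants form a cluster \cite{HO}, whose mean
size is $1/(1-n)$.

An event is \emph{recorded} if it lies in the chosen region and has
$M\ge M_c$, and $A$ denotes the set of such types. We only require that the
region have positive area and that $\nu(M\ge M_c)>0$. The catalog is called
\emph{worldwide} if the region is the whole plane, which is equivalent to
the time-only ETAS model. Unrecorded events trigger like all the others.

The survivor function $S(\tau)=\int_\tau^\infty D$ can be expressed through
a single cluster. Let $g(\tau)$ be the rate of those recorded events that
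are not followed, within a time $\tau$, by another recorded event of the
same cluster. This function is nonincreasing, with $g(0)=R$ and
$g(\infty)=\omega P_c$, where $P_c$ is the probability that a cluster
contains a recorded event. Suppose that the recorded events of a cluster are
separated by gaps $\Delta_i$. The time shifts that place one of these events
in $(0,\tau]$ have measure $\tau+\sum_i\min(\Delta_i,\tau)$. Hence the number
of clusters recorded in $(0,\tau]$ is Poissonian with mean $\int_0^\tau g$.
The probability that this number is zero also equals $R\int_\tau^\infty S$,
by the Palm-Khinchin formula \cite{DVJ}, so
\begin{equation}
S(\tau)=\frac{g(\tau)}{R}\exp\Big(-\int_0^\tau g\Big).
\label{S}
\end{equation}
The hazard rate $\lambda=D/S$ and the expected residual recurrence time
$\epsilon(\tau)=\int_\tau^\infty S/S(\tau)$ are then
\begin{equation}
\lambda(\tau)=g(\tau)-\frac{g'(\tau)}{g(\tau)},\qquad
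\epsilon(\tau)=\frac1{g(\tau)} .
\label{le}
\end{equation}
These relations are a form of the standard theory of Poisson cluster
processes \cite{DVJ,Molchan}. They already show that $\epsilon$ never
decreases, in any region and for any threshold. They do not settle the
behavior of the hazard, which depends on the curvature of $g$. Our results
are the following.

(I) \emph{Suppose that $\phi/(1-\Phi)$ is nonincreasing. Then, in a
worldwide catalog, $\lambda$ is strictly decreasing and $\epsilon$ is
strictly increasing on $0<\tau<\infty$, for every $M_c$ and every $n<1$.}
The hypothesis holds for all log-convex $\phi$, and so for the Omori law
with any $\theta>0$, with or without an exponential taper.

(II) \emph{Let $\phi$ be the Omori law and define
\[
C_m=n^{m-1}\sup_{\mathbf r}\frac{\sigma^{*m}(\mathbf r)}{\sigma(\mathbf r)},
\]
where $*m$ denotes the $m$-fold convolution. If
\begin{equation}
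2\theta(1-y)\sum_{m\ge2}C_m(m-1)^{2\theta}y^{m-2}\le1+\theta
\label{cond}
\end{equation}
for all $0\le y<1$, the conclusion of (I) holds for every region, every
$M_c$, and every background.}

(III) \emph{If $\phi$ is the Omori law and $C_2>1+1/\theta$, there are a
region, a threshold, and a background for which $\lambda$ fails to be
nonincreasing.} This always happens for a Gaussian $\sigma$, which has
$C_2=\infty$. For comparison, Eq.~(\ref{cond}) at $y=0$ reads
$C_2\le(1+1/\theta)/2$.

Whether the next earthquake can recede as one waits was asked by Davis
\emph{et al.} \cite{Davis}, and Sornette and Knopoff \cite{SK} showed that
the answer depends on the distribution assumed. After Ref.~\cite{Corral},
Molchan \cite{Molchan} studied recurrence times in Poisson cluster models
and identified $1/a$ with the fraction of main events. The closest work to
ours is that of Saichev and Sornette \cite{SS}. They derived nonlinear
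integral equations for $D$ in the time-only ETAS model, neglecting
triggering across the boundary of the region, and solved them in a linear,
quasi-static approximation. The hazard of that approximate solution
decreases. However, Sornette \emph{et al.} \cite{SUS} solved the full
equations numerically and found the approximation to be significantly
biased. Later work has addressed the lack of universality in simulations
\cite{Touati} and the effect of power-law productivities \cite{SS13}. To our
knowledge, the monotonicity of the hazard has not been established for the
full model with unrecorded events.

The unrecorded events are the source of the difficulty. If everything is
recorded and $\phi$ decreases, the conditional intensity decays between
events, and it is enough to recall that mixing preserves a decreasing hazard
\cite{BMP}. Otherwise the intensity keeps jumping upward during the apparent
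quiescence. Nor can one regard the model as a Poisson process with a random
rate, which Petrillo \cite{Petrillo} has recently excluded for the complete
sequence with the Omori law. We shall use instead the fact that a chain of
triggered events becomes harder to hide when any of its delays is lengthened.

We first reduce (I) and (II) to a property of such chains. For an event of
type $\xi$ at time zero and a time interval $I$, let $H(\xi,I)$ be the
probability that none of its descendants is recorded during $I$. Let
$H^*(\xi,I)$ be the same probability with the event itself included. Both
decrease when $I$ grows. For a chain of descent $\xi_0,\dots,\xi_k$ with
delays, or links, $u=(u_1,\dots,u_k)$, put $z_j=u_1+\dots+u_j$ and $z_0=0$.
We apply the Mecke equation for Poisson processes \cite{LP} once per
generation. It states that the mean of a sum over chains is an integral with
weight $\prod_i\phi(u_i)du_iK(\xi_{i-1},d\xi_i)$, in which each member of
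the chain has, besides the next member, an independent progeny with the
usual law. Summing over the chains that join a background event to a
recorded one gives
\begin{multline}
g(\tau)=\omega\sum_{k\ge0}\int\mu(d\xi_0)
\prod_{i=1}^k\phi(u_i)du_iK(\xi_{i-1},d\xi_i)\\
\times\mathbf 1_A(\xi_k)\prod_{j=0}^kH\big(\xi_j,(s_j,s_j+\tau]\big),
\label{spine}
\end{multline}
with $s_j=z_k-z_j$.

Now fix any type $\xi_0$ and any $s\ge0$. Each child of $\xi_0$ starts a
branch, which consists of the child and its descendants. For $x>s$, let
$q(x)dx$ be the mean number of branches whose first recorded event after
time $s$ falls in $dx$. Since the branches form a Poisson process,
\begin{equation}
H\big(\xi_0,(s,s+\tau]\big)=\exp\Big(-\int_s^{s+\tau}q\Big).
\label{H}
\end{equation}
Summing over the chains that lead to that first event, we get
$q=\sum_{k\ge1}q_k$, with
\begin{align}
q_k(x)&=\int du\,\delta(x-z_k)\,W_k(u)\prod_{i=1}^k\phi(u_i),\nonumber\\
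W_k(u)&=\int\prod_{i=1}^kK(\xi_{i-1},d\xi_i)\,\mathbf 1_A(\xi_k)\nonumber\\
&\qquad\times\prod_{j=1}^{k-1}H^*\big(\xi_j,(s-z_j,\,z_k-z_j)\big).
\label{W}
\end{align}

It suffices to show that $q$ is nonincreasing on $(s,\infty)$, up to a null
set, for all $\xi_0$ and $s$. In that case (\ref{H}) is log-convex in
$\tau$. Log-convexity is preserved by products and, by H\"older's
inequality, by mixtures, so (\ref{spine}) is log-convex too. Thus $-g'/g$ is
nonincreasing (we take right derivatives). Moreover $g(\tau)>g(\infty)$ for
every $\tau$, because with positive probability a cluster has exactly two
recorded events, more than $\tau$ apart. A convex nonincreasing function
that never reaches its limit is strictly decreasing. The strict monotonicity
of $\lambda$ and $\epsilon$ then follows from Eq.~(\ref{le}).

Let us prove (I). In a worldwide catalog the positions drop out and $W_k$
factorizes. Up to a factor independent of $x$, we have $q(x)=\Gamma_x[b_x]$,
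where
\begin{align*}
b_x(z)&=\big\langle\kappa(M)H^*\big(M,(s-z,x-z)\big)\big\rangle\in[0,n],\\
\Gamma_x[b]&=\sum_{k\ge1}\int du\,\delta(x-z_k)
\prod_{i=1}^k\phi(u_i)\prod_{j=1}^{k-1}b(z_j).
\end{align*}
For $h>0$, inclusion of the intervals gives
\begin{equation}
b_{x+h}(z+t)\le b_x(z),\qquad 0\le t\le h .
\label{incl}
\end{equation}
Choose $z^*\in(0,x)$ and put $\beta=b_x(z^*)$ and $b=\max(b_x,\beta)$.
Define $\tilde b$ on $(0,x+h)$ by inserting a flat piece at $z^*$: it equals
$b(z)$ for $z<z^*$, $\beta$ on $[z^*,z^*+h]$, and $b(z-h)$ afterwards. By
(\ref{incl}), $b_{x+h}\le\tilde b$.

Next write each factor $b(z_j)$ as $\beta+[b(z_j)-\beta]$ and sum over the
points that carry the factor $\beta$. This standard resummation gives
\begin{equation}
\Gamma_x[b]=\sum_{k\ge1}\int du\,\delta(x-z_k)
\prod_{i=1}^kU(u_i)\prod_{j=1}^{k-1}[b(z_j)-\beta],
\label{resum}
\end{equation}
where $U=\sum_{m\ge1}\beta^{m-1}\phi^{*m}$ is continuous and all factors are
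nonnegative. Shanthikumar \cite{Shan} proved that the sum of a geometrically
distributed number of independent copies of a variable with nonincreasing
hazard again has nonincreasing hazard. In particular its density, which here
is $(1-\beta)U$, is nonincreasing.

Apply the same expansion to $\Gamma_{x+h}[\tilde b]$. No point $z_j$ can lie
in the inserted piece, where $\tilde b-\beta=0$. Removing this piece
therefore maps the configurations onto those of (\ref{resum}), preserving
the measure and the factors $b-\beta$. Exactly one link is shortened by $h$,
which cannot decrease its factor $U$. Consequently
\[
\Gamma_{x+h}[b_{x+h}]\le\Gamma_{x+h}[\tilde b]\le\Gamma_x[\max(b_x,\beta)] .
\]
Finally, choose $z^*$ so that $\beta\to\inf_{(0,x)}b_x$. By dominated
convergence the right side tends to $\Gamma_x[b_x]$. Hence $q(x+h)\le q(x)$,
which proves (I).

For a general region $W_k$ does not factorize, but it keeps two properties.
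First, it is nonincreasing in each $u_i$, because increasing $u_i$ enlarges
every interval in Eq.~(\ref{W}). Second, if $u'$ is obtained from $u$ by
merging $m$ consecutive links into one of the same total length, then
\begin{equation}
W_k(u)\le C_mW_{k-m+1}(u').
\label{merge}
\end{equation}
To see this, bound by one the factors $H^*$ of the $m-1$ deleted events,
integrate over their types, and use $K^m\le C_mK$. The other factors are
unchanged.

To prove (II) we regard $q_k$ as a flux. On the orthant $u_i\ge0$ define
\[
\psi=\frac1\phi,\quad Z=\sum_{l=1}^k\psi(u_l),\quad
F_i=\prod_{l\ne i}\phi(u_l),\quad J_i=\frac{F_i}{Z}.
\]
Then $\sum_iJ_i=\prod_l\phi(u_l)$, so $q_k(x)$ is the flux of the vector
field $W_kJ$ through the simplex $z_k=x$. Also $J\cdot\nabla W_k\le0$ and
$\partial J_i/\partial u_i=-F_i\psi'(u_i)/Z^2$. The divergence theorem on
the slab $x<z_k<x'$ gives
\begin{multline}
q_k(x')-q_k(x)\le\sum_{i=1}^k\int_{u_i=0}\frac{W_kF_i}{Z}\\
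-\sum_{i=1}^k\int\frac{W_kF_i}{Z^2}\,\psi'(u_i),
\label{flux}
\end{multline}
with all integrals restricted to the slab. We call the first sum the gain
and the second the loss. There is no gain for $k=1$.

No smoothness of $W_k$ is needed here. Replace it by the average of
$W_k(u+\eta v)$ over a smooth density of $v$ supported in $(0,1)^k$. This
average is smooth, nonincreasing, and not larger than $W_k$, also on the
faces. It increases to $W_k$ almost everywhere as $\eta\downarrow0$, which
gives (\ref{flux}) for $x,x'$ outside a null set. Since
$W_k\le\kappa(M_0)n^{k-1}$, all the terms can be summed over $k$.

We now pay for each gain with the loss of a shorter chain. On the face
$u_i=0$ put $Z_0=\sum_{l\ne i}\psi(u_l)\le Z$. Then
\begin{equation}
\frac{F_i}{Z}\le\frac{F_i}{Z_0}
=\frac1{Z_0^2}\sum_{j\ne i}\ \prod_{l\ne i,j}\phi(u_l).
\label{pairs}
\end{equation}
In the term $(i,j)$, merge the $m=|i-j|+1$ links from $i$ to $j$. This gives
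a chain $u'$ with $k'=k-m+1$ links, in which the merged link has index
$p=\min(i,j)$ and length $T=u'_p$. The $m-1$ merged links other than $i$
have total length $T$. By convexity,
\[
\sum(c+u_l)^{1+\theta}\ge(m-1)^{-\theta}(c+T)^{1+\theta},
\]
where the sum runs over those links. Therefore $Z_0\ge(m-1)^{-\theta}Z(u')$.

Use (\ref{merge}) and change variable from $u_j$ to $T$, with unit Jacobian.
The product in (\ref{pairs}) is $F_p(u')$ times the densities of the $m-2$
links strictly between $i$ and $j$. Each of these links is at most $T$, so
their integral is at most $\Phi(T)^{m-2}$. Each triple $(k',p,m)$ arises
from exactly two triples $(k,i,j)$, one with $i<j$ and one with $i>j$. The
total gain is thus at most
\[
\sum_{k'\ge1}\sum_{p=1}^{k'}\int\frac{W_{k'}F_p}{Z^2}\;
2\sum_{m\ge2}C_m(m-1)^{2\theta}\Phi(u'_p)^{m-2}.
\]
For the Omori law,
\[
\psi'(T)=\frac{1+\theta}{\theta\,[1-\Phi(T)]} .
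\]
So Eq.~(\ref{cond}), with $y=\Phi(u'_p)$, ensures that the total gain does
not exceed the total loss. Hence $q(x')\le q(x)$, which proves (II).

To prove (III), choose $\mathbf r\ne0$ such that
$n\sigma^{*2}(\mathbf r)>(1+1/\theta)\sigma(\mathbf r)$, and record all
magnitudes. In fixed units, let the region consist of a disk of area
$\eta^2$ centered at the origin and a disk of area $\eta$ centered at
$\mathbf r$. Let the background be uniform on the first disk, with
$\omega=\eta$, and let $\eta\to0$. All background events are recorded. The
mean number of recorded descendants of one of them, up to time $\tau$, is
$\eta\int_0^\tau w+o(\eta)$, where
\[
w(t)=\sum_{m\ge1}n^m\sigma^{*m}(\mathbf r)\,\phi^{*m}(t).
\]
Let $N$ be the size of a cluster and $X$ its number of recorded triggered
events. Given the earlier positions, a triggered event is recorded with
probability at most $L\eta$, where $L=2\sup\sigma$. Thus
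\[
E[X\mathbf 1_{X\ge2}]\le E\min(L\eta N,L^2\eta^2N^2)=o(\eta),
\]
because $EN<\infty$. Only clusters with $X=1$ contribute gaps at first
order, so $R=\eta+O(\eta^2)$ and $g(\tau)/R=1-\eta\int_0^\tau w+o(\eta)$.
Equation (\ref{S}) yields
\[
-\eta^{-1}\ln S(\tau)\to\tau+\int_0^\tau w .
\]
If $\lambda$ were nonincreasing for arbitrarily small $\eta$, this limit
would be concave. It is not, since
\[
w'(0)=n\phi(0)^2\big[n\sigma^{*2}(\mathbf r)
-(1+1/\theta)\sigma(\mathbf r)\big]>0 .
\]
This proves (III). The hazard rises because the second disk is reached
through an unrecorded intermediate event, which takes time to occur.

The long-time behavior can also be found exactly, in any region and without
condition (\ref{cond}). Call a parent-child link \emph{separating} if its
removal leaves recorded events in both parts of the cluster. Let $B$ be the
mean number of separating links per cluster, so that $0<B\le n/(1-n)$.
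\emph{For the Omori law with $0<\theta<1$, as $\tau\to\infty$,}
\begin{equation}
\frac1{\epsilon(\tau)}=\omega P_c+\omega B\Big(\frac c\tau\Big)^\theta
+o(\tau^{-\theta}).
\label{tail}
\end{equation}

Indeed, $g(\tau)-g(\infty)=\omega EG_\tau$, where $G_\tau$ counts the gaps
longer than $\tau$ between consecutive recorded events of a cluster.
Condition on the family tree, of size $N$, and on the types. The delays
remain independent with density $\phi$. Fix $0<\eta<1/2$ and call a link
long if it exceeds $\eta\tau/N$. Two or more long links have probability
$O(\tau^{-2\theta})$, and with none $G_\tau=0$. With a single long link, of
length $u$, we have $G_\tau\le1$. In that case $G_\tau=1$ if the link is
separating and $u>(1+\eta)\tau$, and $G_\tau=0$ if it is not separating or
$u\le(1-\eta)\tau$. Since $\eta$ is arbitrary, the conditional mean of
$(\tau/c)^\theta G_\tau$ tends to the number of separating links.

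To average this limit over trees, consider a gap longer than $\tau$ that
ends with an event at time $t$. The ancestral line of that event covers
$(t-\tau,t]$, so its links ending in this interval have total length at
least $\tau$. Different gaps give disjoint intervals, and hence use
different links. Therefore $G_\tau\le\sum\min(u/\tau,1)$, summed over all
links. The conditional mean of this sum is at most
$N(c/\tau)^\theta/(1-\theta)$, and dominated convergence gives (\ref{tail}).
Under (I) or (II), convexity gives
$0\le-g'(\tau)\le2[g(\tau/2)-g(\infty)]/\tau=O(\tau^{-1-\theta})$, so
$\lambda$ has the same expansion as $1/\epsilon$.

In a worldwide catalog the constants are explicit:
\begin{gather*}
1-P_c=\big\langle\mathbf 1_{M<M_c}e^{-\kappa P_c}\big\rangle,\qquad
n_c=\big\langle\mathbf 1_{M<M_c}\kappa e^{-\kappa P_c}\big\rangle,\\
B=P_c\Big(\frac n{1-n}-\frac{n_c}{1-n_c}\Big).
\end{gather*}
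The first equation follows by conditioning on the background event, and has
a unique root in $[0,1]$ because $n<1$. For the last one, let $V$ be the sum
of the productivities in a cluster, so that $EV=n/(1-n)$. Let $V_0$ be the
contribution to $EV$ from clusters with no recorded event. The Mecke
equation gives $V_0=n_c(1+V_0)$ and $B=P_c(EV-V_0)$, as claimed. The
exponent in (\ref{tail}) agrees with the linear theory of Ref.~\cite{SS}, in
which $P_c$ is linearized and the factor $e^{-\kappa P_c}$ is absent from
$n_c$. For the gamma law (\ref{gamma}), in contrast, $1/\epsilon$ approaches
its limit as $(1-\gamma)/\tau$. So no ETAS catalog with $0<\theta<1$ has an
exactly gamma tail, whatever the region and the threshold.

As a concrete case of (II), take the commonly used kernel
\[
\sigma(\mathbf r)=\frac{d}{2\pi(r^2+d^2)^{3/2}} .
\]
This is the planar Cauchy law, whose $m$-fold convolution has the same form
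with $d$ replaced by $md$. Hence $C_m=mn^{m-1}$. Put $\rho=1-n$ and
$v=1-ny$. The left side of (\ref{cond}) becomes
\[
2\theta(v-\rho)\sum_{j\ge1}(j+1)j^{2\theta}(1-v)^{j-1}.
\]
For $\theta\le1/2$, concavity gives
$j^{2\theta}\le\rho^{-2\theta}(1-2\theta+2\theta\rho j)$. The two resulting
series sum to $(1+v)/v^2$ and $2/v^3$, and
\[
\frac{(v-\rho)(1+v)}{v^2}\le\frac{(1+\rho)^2}{4\rho},\qquad
\frac{v-\rho}{v^3}\le\frac4{27\rho^2}.
\]
The hazard therefore decreases in every region whenever
\begin{equation}
\frac{\theta}{(1-n)^{1+2\theta}}
\Big[\frac{(1-2\theta)(2-n)^2}{2}+\frac{32\theta}{27}\Big]\le1+\theta .
\label{explicit}
\end{equation}
The left side is below one at $(\theta,n)=(0.05,0.96)$, $(0.1,0.9)$, and
$(0.2,0.75)$. Since the left side of (\ref{cond}) increases with $\theta$
and $n$, all smaller values are covered as well. They include the pairs
$(0.03,0.9)$, $(0.05,0.96)$, $(0.05,0.6)$, and $(0.15,0.5)$, which were used
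with the time-only model to describe the observed recurrence times
\cite{SS,SUS}.

Other kernels $\sigma\propto(r^2+d^2)^{-\alpha}$, with $\alpha>1$, can be
treated in the same way. One of $m$ displacements adding up to $\mathbf r$
has length at least $r/m$, so
$\sigma^{*m}(\mathbf r)\le m\sigma(\mathbf r/m)\le
m^{1+2\alpha}\sigma(\mathbf r)$. For each $n<1$, condition (\ref{cond}) then
holds if $\theta$ is small enough. The kernel may also depend on the
magnitude of the parent, since the proof of (II) works with any constants
$C_m$ such that $K^m\le C_mK$.

These results concern the model, and involve no new analysis of catalogs.
Within the model they show which parts of the behavior reported in
Ref.~\cite{Corral} are universal. The expected residual time never
decreases, simply because clusters are independent. The decrease of the
hazard is a stronger property. It follows from the Omori law alone in a
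worldwide catalog, whereas in a region it also depends on the spatial
kernel. The gamma form is only an approximation, and neither property
requires it. We do not expect condition (\ref{cond}) to be sharp, and the
regional problem remains open for power-law kernels when $n$ approaches one
at a fixed small $\theta$.

\end{document}
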